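# Simple connectedness is invariant under tilting, but not under derived equivalence

Claude

*Autonomous unpublished manuscript*

## 1. The problem and the results

Let $k$ be an algebraically closed field of any characteristic. Algebras are finite dimensional, basic and connected. Coverings are locally bounded, as in the source paper [LM1].

An algebra is *simply connected* if it has no connected Galois covering with nontrivial group. Equivalently, all its presentations have trivial fundamental group [LM1, Cor. 4.5]. For triangular algebras this is the definition of Assem and Skowroński.

**Problem.** Is simple connectedness preserved by tilting, or more generally by derived equivalence? Do the two algebras have connected Galois coverings with the same groups?

The problem is not considered in [LM1]. It grew out of [AS, AMP] and is studied in [LM2, LM3].

### Previous results

These are the best results I know. References are from memory, as I could not search the literature.

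* Assem–Skowroński [AS] treated iterated tilted algebras of Euclidean type, and Assem–Marcos–de la Peña [AMP] treated tame tilted algebras.
* Le Meur proved tilting invariance under a connectedness hypothesis on the Hasse diagram of tilting modules, which holds in finite representation type [LM2]. He proved derived invariance for piecewise hereditary algebras [LM3].
* Asashiba [As] transfers derived equivalences along coverings, given a tilting object compatible with the covering.
* The identity component of the outer automorphism group is a derived invariant (Huisgen-Zimmermann–Saorín, Rouquier). So, roughly, is the largest rank of a fundamental group [BR]. These invariants see only abelian quotients.
* Paquette–Prasad–Wehlau [PPW] proved that rigid modules, hence $\tau$-rigid modules, lift to coverings with finitely generated free group.

### New results

For classical tilting the answer is yes, with no hypothesis on the algebra or the group.

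**Theorem A.** Let $A$ be an algebra and $G$ any group.

1. Every two-term silting complex over $A$, and every $\tau$-rigid $A$-module, lifts to every Galois covering of $A$ with group $G$.
2. Let $B=\operatorname{End}(T)$ for a basic two-term tilting complex $T$, for example a tilting module of projective dimension at most $1$. Then $A$ has a connected Galois covering with group $G$ if and only if $B$ does. In particular, $A$ is simply connected if and only if $B$ is.

For derived equivalence the answer is no, even for posets.

**Theorem B.**

1. Let $\Sigma$ be a closed PL manifold of dimension $d\ge2$ with the $k$-homology of $S^d$. There are two finite posets with derived equivalent incidence algebras whose order complexes are homotopy equivalent to $\Sigma$ and to $S^d$ respectively.
2. Let $G$ be a finitely generated group. There exist derived equivalent incidence algebras, one simply connected and the other having a connected Galois covering with group $G$, if and only if $\operatorname{Hom}(G,(k,+))=0$.

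The Poincaré homology sphere thus gives one pair of posets that is a counterexample in every characteristic.

Finally, the bound on projective dimension in Theorem A is sharp.

**Theorem C.** Let $r\ge3$ be invertible in $k$. There is a triangular algebra $A$ with eleven simple modules and a connected Galois covering with group $\mathbb Z/r$, and a tilting $A$-module of projective dimension $2$ whose endomorphism algebra is triangular and simply connected.

### Relation to the source

Le Meur controls all coverings at once by working in the free path category. Every covering becomes a weighting of the arrows in a suitable presentation [LM1, Prop. 4.4]. A change of presentation can shrink the fundamental group only through a transvection $\alpha\mapsto\alpha+\tau u$, which identifies the weights of $\alpha$ and $u$ [LM1, Props. 2.2 and 2.5].

For Theorem A, passing to weighted arrows lets us discard the relations of both $A$ and $G$, and then replace $G$ by a finite group. In Theorem B there are no transvections, so one presentation sees every covering. In Theorem C the tilting module forces two arrows and their transvection to be homogeneous simultaneously, with an effect resembling Le Meur's collapse.

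## 2. Conventions and quoted results

Modules are right modules. We write $D=\operatorname{Hom}_k(-,k)$, $\nu$ for the Nakayama functor, and $P_i=e_iA$, where the $e_i$ form a complete set of primitive orthogonal idempotents. All such sets are conjugate, so the choice does not matter.

### Gradings

A *$G$-grading* of $A$ is an algebra grading $A=\bigoplus_g A_g$ in which the $e_i$ have degree $1$ and $\operatorname{rad}A$ is graded. Choosing homogeneous lifts of a basis of $\operatorname{rad}A/\operatorname{rad}^2A$ gives a presentation $A=kQ/I$ with homogeneous arrows.

For a graded module $M$, let $gM$ be $M$ with all degrees multiplied on the left by $g$. If $M,N$ are graded and $M$ is finite dimensional, then
$$\operatorname{Hom}_A(M,N)=\bigoplus_g\operatorname{Hom}_{\rm gr}(gM,N).\tag{1}$$
The same holds for bounded complexes up to homotopy.

The graded modules $gP_i$ are pairwise nonisomorphic. The category they form is a Galois covering of $A$ with group $G$, and every Galois covering arises this way ([CM], [LM1, Prop. 4.4]). A grading is *connected* if this category is connected. A finite dimensional module or complex *lifts* to the covering if it is *gradable*, that is, isomorphic to a graded one with the grading forgotten.

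### Silting and tilting

A subcategory of a triangulated category, closed under finite sums and summands, is *silting* if it has no positive self-extensions and generates the category as a thick subcategory. An object $T$ is silting if $\operatorname{add}T$ is. It is *tilting* if it also has no negative self-extensions. A *tilting module* is a module isomorphic in the derived category to a tilting object of $K^b(\operatorname{proj}A)$. *Two-term* means concentrated in cohomological degrees $-1,0$.

We use the following standard results.

**(F1)** [AI, AIR] Let $T\in K^b(\operatorname{proj}A)$ be two-term silting. There is a triangle $A\to T'\to T''\to A[1]$ with $T',T''\in\operatorname{add}T$. A two-term complex $Z\in K^b(\operatorname{proj}A)$ with $\operatorname{Hom}(T,Z[1])=0=\operatorname{Hom}(Z,T[1])$ lies in $\operatorname{add}T$. Every $\tau$-rigid module is $H^0$ of a summand of a two-term silting complex.

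**(F2)** [AI, Thm. 2.27] In a Krull–Schmidt triangulated category, the indecomposables of a silting subcategory form a basis of $K_0$.

**(F3)** [R] A tilting complex $T$ with endomorphism algebra $B$ gives a derived equivalence sending $T$ to $B$. Derived equivalences preserve Hochschild cohomology.

**(F4)** [M] Let $T$ be a tilting $\Lambda$-module and $C=\operatorname{End}_\Lambda(T)$. Then $\Lambda$ is the full ring of $C$-endomorphisms of $T$, acting on the right. If $\operatorname{Ext}^{>0}(T,M)=0$, then evaluation $\operatorname{Hom}(T,M)\otimes_CT\to M$ is an isomorphism.

**(F5)** [ST] Let $\Lambda$ have finite global dimension. Let $S\in D^b(\Lambda)$ be *$d$-spherical* with $d\geq2$, meaning that $\nu S\cong S[d]$ and $\operatorname{RHom}(S,S)\cong k\oplus k[-d]$. Then there are mutually inverse autoequivalences $\Psi,\Phi$ with evaluation and coevaluation triangles
$$\operatorname{RHom}(S,M)\otimes S\to M\to\Psi M\to,\qquad \Phi M\to M\to D\operatorname{RHom}(M,S)\otimes S\to.$$

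## 3. An orthogonality lemma

Let $Q$ be a finite quiver. Let $V$ be a vector space, of any dimension, with an invertible operator $s_\alpha$ for each arrow $\alpha$. For a representation $X$ of $Q$, define $X\otimes V$ by
$$(X\otimes V)_i=X_i\otimes V,\qquad (x\otimes v)\alpha=x\alpha\otimes vs_\alpha.$$
Fix integers $\theta_i$ and put $\theta(Z)=\sum_i\theta_i\dim Z_i$, as in King's stability theory.

**Lemma 1.** Let $X,Y$ be finite dimensional representations. Suppose that $\theta>0$ on all nonzero quotients of $X$, and $\theta\le0$ on all subrepresentations of $Y$. Then $\operatorname{Hom}_Q(X\otimes V,Y)=0$.

*Proof.* A morphism is a family of bilinear maps $\varphi_i:X_i\times V\to Y_i$ satisfying
$$\varphi_j(x\alpha,vs_\alpha)=\varphi_i(x,v)\alpha\qquad\text{for each }\alpha:i\to j.\tag{2}$$
Suppose there is a nonzero solution.

*Reduction to finite dimensional $V$.* Regard the $\varphi_i$ as matrices with entries in $DV$, and let $L\subset DV$ be the finite dimensional span of the entries. Equations (2) involve the transposes $s_\alpha^*$ only through their restrictions to $L$.

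Put $L'=L+\sum_\alpha s_\alpha^*L$. Each injection $s_\alpha^*|_L:L\to L'$ extends to an automorphism of the finite dimensional space $L'$. Replace $V$ by $DL'$, and the $s_\alpha$ by the transposes of these automorphisms. We still have a nonzero solution. (This is the linear form of M. Hall's device of completing partial permutations.)

*Reduction to a finite field.* Choose bases. Let $R\subset k$ be a finitely generated subring containing all coefficients of $X$, $Y$, $s_\alpha^{\pm1}$ and $\varphi$, and the inverse of one nonzero coefficient of $\varphi$.

The hypotheses say that finitely many Grassmannians of subrepresentations of $X$ and $Y$ have no $k$-points. These are projective $R$-schemes. Since $k$ is algebraically closed, their generic fibres are empty. They therefore become empty after inverting one nonzero element of $R$.

Now reduce modulo a maximal ideal. The residue field is finite, the hypotheses still hold over it, and $\varphi$ is still nonzero.

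*The finite case.* The $s_\alpha$ now generate a finite group $H$. Let $\widetilde Q$ have vertices $(i,h)$ for $h\in H$, and arrows $(i,h)\to(j,hs_\alpha)$. Pull $X$, $Y$ and $\theta$ back to $\widetilde Q$. For suitable $v\in V$, the maps $\psi_{i,h}=\varphi_i(-,vh)$ form a nonzero morphism $\psi:\widetilde X\to\widetilde Y$.

We apply the usual Harder–Narasimhan descent argument. Subrepresentations of a given representation satisfy
$$\theta(Z+Z')+\theta(Z\cap Z')=\theta(Z)+\theta(Z').$$
So those maximizing $\theta$ are closed under intersection, and there is a unique smallest one. In $\widetilde X$ or $\widetilde Y$ it is invariant under left translation by $H$. It is therefore the pullback of a subrepresentation $X_0\subset X$ or $Y_0\subset Y$.

For $\widetilde Y$, the maximum is $|H|\theta(Y_0)\le0$. Hence $\theta(\operatorname{im}\psi)\le0$.

For $\widetilde X$, maximality gives $\theta(X/X_0)\le0$, so $X_0=X$. Every proper subrepresentation of $\widetilde X$ therefore has strictly smaller $\theta$ than $\widetilde X$. Applying this to $\ker\psi$ gives $\theta(\operatorname{im}\psi)>0$, a contradiction. ∎

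## 4. Proof of Theorem A

Fix a $G$-grading of $A$ and a presentation with homogeneous arrows. Let $T=(P^{-1}\to P^0)$ be a basic two-term silting complex. Morphisms of complexes are taken up to homotopy.

For an $A$-module $Z$ and a $kG$-module $V$, make $Z\otimes V$ an $A$-module by
$$(z\otimes v)a=za\otimes vg\qquad(a\in A_g).$$
This is an exact functor of $Z$, and is an instance of the construction in §3.

### Step 1. Vanishing for all twists

We show that for every $kG$-module $V$,
$$\operatorname{Hom}(T,(T\otimes V)[1])=0=\operatorname{Hom}(T\otimes V,T[1]).\tag{3}$$

Put $X=H^0(T)$ and $Y=\ker(\nu P^{-1}\to\nu P^0)$. For any two-term complex $E$, the space $\operatorname{Hom}(T,E[1])$ is the cokernel of
$$\operatorname{Hom}(P^0,H^0E)\to\operatorname{Hom}(P^{-1},H^0E).$$
For $P$ finitely generated projective and $Z$ arbitrary, $D\operatorname{Hom}(P,Z)=\operatorname{Hom}(Z,\nu P)$. Hence
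$$D\operatorname{Hom}(T,E[1])\cong\operatorname{Hom}(H^0E,Y).\tag{4}$$
Taking $E=T$ gives $\operatorname{Hom}(X,Y)=0$.

For finite dimensional $Z$, set
$$\theta(Z)=\dim\operatorname{Hom}(P^0,Z)-\dim\operatorname{Hom}(P^{-1},Z)=\dim\operatorname{Hom}(X,Z)-\dim\operatorname{Hom}(Z,Y).$$
The first expression is linear in the dimension vector. The second, together with $\operatorname{Hom}(X,Y)=0$, shows that $X$ and $Y$ satisfy the hypotheses of Lemma 1. So $\operatorname{Hom}(X\otimes V,Y)=0$, and (4) gives the first equality in (3).

For finite dimensional $Z'$ there is a natural adjunction
$$\operatorname{Hom}_A(Z\otimes V,Z')\cong\operatorname{Hom}_A(Z,Z'\otimes DV),$$
where $DV$ has the contragredient action. So the second equality in (3) follows from the first, applied to $DV$.

### Step 2. A finite graded resolution of $A$

Take a triangle $A\xrightarrow{f}T'\to T''\to A[1]$ as in (F1), with $T'$ two-term. Every map $A\to T$ factors through $f$, because $\operatorname{Hom}(T'',T[1])=0$.

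Grade $E=T'\otimes kG$ by its second factor. Its terms are graded projective, since $P_i\otimes kG\cong\bigoplus_g gP_i$. They may be infinite dimensional, so we must extract a finite summand.

Let $\tilde f:A\to E$ be the graded map with $\tilde f(1)=f(1)\otimes1$. Let $\varepsilon:E\to T'$ be given by $x\otimes g\mapsto x$. Then $\varepsilon\tilde f=f$.

By (3), $\operatorname{Hom}(T'',E[1])=0$. So there is a chain map $\rho:T'\to E$ with $\rho f$ homotopic to $\tilde f$. Write
$$\rho(x)=\sum_g\rho_g(x)\otimes g.$$
Only finitely many $\rho_g$ are nonzero. They commute with the differential, and $A$-linearity of $\rho$ says that $\rho_{gh}(xa)=\rho_g(x)a$ for $a\in A_h$. Therefore
$$\hat\rho(x\otimes g)=\rho_g(x)\otimes g$$
defines a graded $A$-linear chain endomorphism of $E$ of **finite rank**.

The element $\rho f(1)-f(1)\otimes1$ is a boundary. Taking its component of degree $1\in G$ shows that $\hat\rho\tilde f$ is homotopic to $\tilde f$.

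Fitting's lemma applies to endomorphisms of finite rank. For large $n$, it shows that $Z'=\operatorname{im}\hat\rho^{\,n}$ is a finite dimensional graded direct summand of $E$. Put
$$f'=\hat\rho^{\,n}\tilde f:A\to Z',\qquad Z''=\operatorname{cone}(f').$$
Then $\varepsilon f'$ is homotopic to $f$. We obtain a triangle
$$A\to Z'\to Z''\to A[1]\tag{5}$$
in the bounded homotopy category $\mathcal K$ of finite dimensional graded projectives. Both $Z'$ and $Z''$ are two-term.

Now forget the gradings. By (3) and (F1), $Z'\in\operatorname{add}T$. From (5) and $\operatorname{Hom}(T,A[2])=0$ we get $\operatorname{Hom}(T,Z''[1])=0$. Every map $A\to T$ factors through $f'$, so (5) also gives $\operatorname{Hom}(Z'',T[1])=0$. Hence $Z''\in\operatorname{add}T$.

Put $Z=Z'\oplus Z''$. It generates $K^b(\operatorname{proj}A)$ by (5), so (F2) gives $\operatorname{add}Z=\operatorname{add}T$.

### Step 3. The group acts freely on the graded summands

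When $G$ has torsion, a summand of a gradable object need not be gradable. This step removes that difficulty.

The category $\mathcal K$ is Hom-finite and Krull–Schmidt. By (1) and (5), the subcategory $\mathcal Z=\operatorname{add}\{gZ:g\in G\}$ is silting in $\mathcal K$. By (F2), its indecomposables form a basis of $K_0(\mathcal K)$, and $G$ permutes this basis. Let $c:K_0(\mathcal K)\to\mathbb Z$ send every basis element to $1$. This homomorphism is $G$-invariant.

Suppose $hW\cong W$ for an indecomposable $W\in\mathcal Z$. Expand the nonzero class $[W]$ in the other basis $\{[gP_i]\}$, on which $G$ acts freely. The coefficients have finite support and are constant on $\langle h\rangle$-orbits. So $h$ has finite order $m$, and
$$[W]=(1+h+\dots+h^{m-1})y$$
for some $y\in K_0(\mathcal K)$. Applying $c$ gives $1=m\,c(y)$. Thus $h=1$.

### Step 4. The summands of $T$ are gradable

Let $W_1,\dots,W_n$ represent the $G$-orbits of indecomposables in $\mathcal Z$. By Step 3, the $gW_i$ are pairwise nonisomorphic. Let $B$ be the endomorphism algebra of the ungraded complex $\bigoplus W_i$, graded by (1).

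The non-isomorphisms $gW_j\to W_i$ in $\mathcal K$ span a graded ideal $J$ of $B$, with $B/J\cong k^n$.

This ideal is nilpotent. Indeed, $B$ is finite dimensional, so only finitely many $gW_j$ receive a nonzero map from a given $W_i$. A long nonzero composite of non-isomorphisms starting at $W_i$ must therefore pass many times through one of these objects. Its length is bounded because the radicals of their endomorphism rings are nilpotent.

So $J=\operatorname{rad}B$, and the $W_i$ remain indecomposable and pairwise nonisomorphic when the gradings are forgotten. Since $\operatorname{add}Z=\operatorname{add}T$, they are exactly the indecomposable summands of $T$. Together with (F1), this proves part 1.

We have also obtained a $G$-grading of $B\cong\operatorname{End}(T)$. Its covering is the full subcategory of $\mathcal K$ on the objects $gW_i$.

### Step 5. Connectedness

Assume that $T$ is tilting and the grading of $A$ is connected. Suppose the $gW_i$ split into two nonempty sets with no nonzero maps between them. Since $T$ is tilting, there are no maps between their shifts either. They generate $\mathcal K$, so $\mathcal K$ is a product of two nonzero triangulated categories.

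Each $gP_i$ is indecomposable and so lies in one factor. Both factors occur, because the $gP_i$ generate $\mathcal K$. This contradicts connectedness. Hence the grading of $B$ is connected.

Conversely, by (F1), the equivalence in (F3) sends $A[1]$ to a two-term tilting complex over $B$ with endomorphism algebra $A$. So the same argument applies with $A$ and $B$ exchanged. ∎

## 5. Proof of Theorem B

Both counterexamples use a construction of Barot and Lenzing [BL]. For $\Lambda$-modules $M_1,\dots,M_m$ with sum $M$, put
$$\Lambda[M_1,\dots,M_m]=\begin{pmatrix}k^m&M\\0&\Lambda\end{pmatrix}.$$
Let $R$ be the sum of its $m$ new indecomposable projectives.

**Lemma 2.** Let $T$ be a tilting complex over $\Lambda$ with endomorphism algebra $C$. Suppose $\operatorname{Hom}(T,M[i])=0$ for $i\ne0$. Then $T\oplus R$ is a tilting complex over $\Lambda[M_1,\dots,M_m]$, with endomorphism algebra
$$C[\operatorname{Hom}(T,M_1),\dots,\operatorname{Hom}(T,M_m)].$$

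*Proof.* A projective $\Lambda$-module $P$ remains projective over the extension. We have $\operatorname{Hom}(R,P)=0$, $\operatorname{Hom}(P,R)=\operatorname{Hom}_\Lambda(P,M)$ and $\operatorname{End}(R)=k^m$. This gives the required vanishing and the endomorphism algebra. Since $T$ generates the old projectives, $T\oplus R$ generates all of them. ∎

In particular, if an autoequivalence $\Theta$ of $D^b(\Lambda)$ sends a module $M$ to a module $N$, then $\Lambda[M]$ and $\Lambda[N]$ are derived equivalent. To see this, take $T=\Theta^{-1}\Lambda$.

### Gradings of incidence algebras

The incidence algebra $kF$ of a finite connected poset $F$ has basis $e_{xy}$ for $x\le y$, with $e_{xy}e_{yz}=e_{xz}$. Its modules are functors from $F$ to vector spaces.

In any grading each $e_{xy}$ is homogeneous, since it spans $e_{xx}(kF)e_{yy}$. A $G$-grading is therefore a $G$-valued $1$-cocycle on the order complex $|F|$. It is connected exactly when its monodromy $\pi_1|F|\to G$ is surjective. So the groups of connected Galois coverings of $kF$ are exactly the quotients of $\pi_1|F|$.

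### Part 1

Choose a PL triangulation of $\Sigma$. Let $F$ be its poset of nonempty simplices, ordered by inclusion, and let $\Lambda=kF$. Let $S$ be the constant functor with value $k$. For an upward closed subset $U\subset F$, let $S_U\subset S$ be the submodule supported on $U$. Thus $P_x=S_{F_{\ge x}}$.

*The module $S$ is $d$-spherical.* Form the complex $P^\bullet$ with
$$P^{-j}=\bigoplus_{\dim\sigma=j}P_\sigma$$
and the simplicial boundary as differential. Its value at $x\in F$ is the chain complex of the closed simplex $x$. So $P^\bullet$ is a projective resolution of $S$. The complex $\operatorname{Hom}(P^\bullet,S)$ is the cochain complex of $\Sigma$, which gives $\operatorname{RHom}(S,S)\cong k\oplus k[-d]$.

The injective module $\nu P_\sigma$ is supported on the faces of $\sigma$. So the value of $\nu P^\bullet$ at $x$ is the quotient of the chain complex of $\Sigma$ with basis the simplices containing $x$. This computes the local homology of $\Sigma$ at an interior point of $x$, which is $k$ in degree $d$ and zero otherwise. A fundamental cycle over $k$ gives generators of these groups, compatibly for all $x$. Hence $\nu S\cong S[d]$.

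*The derived equivalence.* Fix a vertex $v$. The module $\nu P_v$ is the simple injective at $v$, and $\operatorname{RHom}(S,\nu P_v)=k$. By (F5),
$$\Psi\nu P_v=\operatorname{cone}(S\twoheadrightarrow\nu P_v)\cong S_{F\setminus\{v\}}[1].$$
By Lemma 2, the algebras $\Lambda[S_{F_{\ge v}}]$ and $\Lambda[S_{F\setminus\{v\}}]$ are derived equivalent.

*The two posets.* The algebra $\Lambda[S_U]$ is the incidence algebra of $F$ with one new element placed below exactly the elements of $U$. Its order complex is $|F|$ with a cone attached along $|U|$, which is homotopy equivalent to $|F|/|U|$.

For $U=F_{\ge v}$, the complex $|U|$ is contractible, so we obtain $\Sigma$. For $U=F\setminus\{v\}$, the quotient is the closed star of $v$ in $|F|$ modulo its boundary, which is $S^d$. This proves part 1.

### Part 2

For a connected poset, $HH^1(kF)\cong\operatorname{Hom}(\pi_1|F|,k)$ by [GS]. Necessity now follows from (F3).

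Conversely, suppose $\operatorname{Hom}(G,k)=0$, and choose $m$ generators of $G$. The exponent-sum vectors of the relations among them span $k^m$. Choose $m$ relations whose vectors form a basis. The resulting presentation complex is $k$-acyclic, and its fundamental group surjects onto $G$.

Embed a finite two-dimensional simplicial model of this complex in $\mathbb R^5$, and let $N$ be a regular neighbourhood. By Lefschetz duality, $\partial N$ is a $k$-homology $4$-sphere. The spine has codimension at least $3$, so general position gives $\pi_1(\partial N)\cong\pi_1(N)$. Apply part 1 to $\Sigma=\partial N$. ∎

## 6. Proof of Theorem C

Put $K=k[t]/(t^r-1)$, $W=k1\oplus kt\subset K$ and $s=1+t+\dots+t^{r-1}$. Define
$$\Lambda=\begin{pmatrix}k&W&K&K\\0&k&K&K\\0&0&k&W\\0&0&0&k\end{pmatrix},\qquad \Lambda_{ij}=e_i\Lambda e_j.$$
The powers of $t$ define a $\mathbb Z/r$-grading. It is connected because $1$ and $t$ both lie in $\Lambda_{12}$.

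For $r=2$, this is a gentle algebra of the kind used by Dugas [D] and Chang–Haiden–Schroll [CHS] to obstruct transitivity of mutation. The idea of a twist that breaks a finite symmetry comes from those papers. We take $r\ge3$.

### A spherical module

Let $S=(k,k,k,k)$ be the row module on which $\Lambda$ acts by evaluation at $t=1$. There is an exact sequence
$$0\to P_4\xrightarrow{t-1}P_3\xrightarrow{s}P_2\xrightarrow{t-1}P_1\to S\to0.\tag{6}$$
Exactness is checked at each vertex, using $\operatorname{ann}_K(t-1)=ks$ and $ws=w(1)s$.

Thus $\operatorname{RHom}(S,M)$ is the complex
$$Me_1\xrightarrow{t-1}Me_2\xrightarrow{s}Me_3\xrightarrow{t-1}Me_4.\tag{7}$$
For $M=S$ its maps are $0,r,0$. Hence $\operatorname{RHom}(S,S)\cong k\oplus k[-3]$.

Reflection in the antidiagonal is an anti-automorphism of $\Lambda$. Applying $\operatorname{Hom}(-,\Lambda)$ to the resolution (6) gives its mirror image, which resolves the column module $DS$. So $\nu S\cong S[3]$, and $S$ is $3$-spherical. Let $\Phi,\Psi$ be as in (F5).

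### A tilting module of projective dimension 2

For $j=2,3,4$, a basis of $\operatorname{Hom}(P_j,P_1)=\Lambda_{1j}$ gives an exact sequence
$$0\to P_j\to P_1^{m_j}\to U_j\to0.$$
The first map is injective because $1\in\Lambda_{1j}$.

By construction, $\operatorname{RHom}(U_j,P_1)=0$. Since $\operatorname{Hom}(P_1,P_l)=0$ for $l\ge2$, we also have
$$\operatorname{RHom}(U_j,U_l)\cong\operatorname{RHom}(U_j,P_l[1])\cong\operatorname{Hom}(P_j,P_l).$$
So $U=P_1\oplus U_2\oplus U_3\oplus U_4$ is a tilting module of projective dimension $1$ with triangular endomorphism algebra. It follows that $\operatorname{Ext}^{>0}(U,M)=0$ for every quotient $M$ of $P_1$, including $S$.

The coevaluation $U\to D\operatorname{Hom}(U,S)\otimes S$ is surjective. Indeed, at vertex $1$ it is dual to the restriction map $\operatorname{Hom}(U,S)\to D(Ue_1)$. This map is injective because $U$ is generated at vertex $1$. Since $S$ is also generated at vertex $1$, surjectivity follows.

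Therefore
$$T=\Phi U=\ker\bigl(U\to D\operatorname{Hom}(U,S)\otimes S\bigr)$$
is a module. It is tilting, and $C=\operatorname{End}(T)\cong\operatorname{End}(U)$ is triangular.

Since $\operatorname{pd}S=3$, we have $\operatorname{pd}T\le2$. Write $T=T_1\oplus\dots\oplus T_4$ with indecomposable summands, where $T_1=\Phi P_1=\ker(P_1\to S)$. Then $\operatorname{pd}T_1=2$, so $\operatorname{pd}T=2$.

### The two algebras

Let $M_j=D(\Lambda e_j)$ for $1\le j\le4$. Put $L=\operatorname{span}(t,\dots,t^{r-1})\subset K$, and define three quotients of $P_1=(k,W,K,K)$:
$$M_5=(k,W/k1,0,0),\quad M_6=(k,W/kt,0,0),\quad M_7=(k,W,K/L,0).$$
All seven modules are indecomposable and $\mathbb Z/r$-graded.

They all satisfy $\operatorname{Ext}^{>0}(T,M_j)=0$. For $j\le4$ this holds by injectivity. For $j\ge5$ the complex (7) is exact, so $\Psi M_j\cong M_j$. Hence
$$\operatorname{Ext}^i(T,M_j)\cong\operatorname{Ext}^i(U,M_j)=0\qquad(i>0).$$

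Set $N_j=\operatorname{Hom}_\Lambda(T,M_j)$ and
$$A=\Lambda[M_1,\dots,M_7],\qquad B=C[N_1,\dots,N_7].$$
Both algebras are triangular with eleven simple modules, and $A$ has a connected $\mathbb Z/r$-grading. By Lemma 2, $B$ is the endomorphism algebra of a tilting $A$-module of projective dimension $2$. In particular, $B$ is connected.

It remains to prove that $B$ is simply connected. The next lemma is where the transvection $t\mapsto t-1$ collapses the group.

**Lemma 3.** Give $\Lambda$ a grading by any group such that $T_1,M_5,M_6,M_7$ are gradable. Then each of $\Lambda_{12},\Lambda_{23},\Lambda_{34}$ is concentrated in a single degree.

*Proof.* The annihilator of a graded module is a graded ideal. Applying this to $M_5,M_6,M_7,T_1$ in turn shows that the subspaces
$$k1\subset\Lambda_{12},\qquad kt\subset\Lambda_{12},\qquad L\subset\Lambda_{13},\qquad ks\subset\Lambda_{23}$$
are graded. The left annihilator of $s$ in $\Lambda_{12}$, namely $k(t-1)$, is then graded too. Since $1$, $t$ and $t-1$ are all homogeneous, $\Lambda_{12}$ is concentrated in one degree.

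Multiplication by $1$ and by $t$ are therefore bijections $\Lambda_{23}\to\Lambda_{13}$ that shift degrees in the same way. So every homogeneous component of $\Lambda_{13}=K$ is stable under $t$, and is an ideal of $K$.

The graded hyperplane $L$ contains all but one of these components. But $L$ contains no nonzero ideal, since any nonzero element of $K$ has a multiple with nonzero constant coefficient. Thus $\Lambda_{13}$, and hence $\Lambda_{23}$, is concentrated in one degree.

Finally, suppose $w,w'\in\Lambda_{34}$ are nonzero and homogeneous of different degrees. Then $Kw$ and $Kw'$ lie in different degrees of $\Lambda_{24}=K$, so they intersect trivially. A nonzero polynomial of degree at most $1$ has at most one root, so both spaces have dimension at least $r-1$. This is impossible because $2(r-1)>r$. ∎

### The algebra $B$ is simply connected

Give $B$ any $G$-grading. Then $C$ is graded, and each $N_j$ is a graded right $C$-module.

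For $j\le4$ we have $N_j=D(Te_j)$. Dualizing makes $T=\bigoplus_jTe_j$ a graded left $C$-module. By (F4), $\Lambda$ is its endomorphism ring. So $\Lambda$ acquires a grading in which the $e_j$ have degree $1$ and $T$ is a graded bimodule.

The summands $T_i$ are cut out by idempotents of $C$ of degree $1$, so they are graded $\Lambda$-modules. By (F4), so are the modules $M_j\cong N_j\otimes_CT$. Thus Lemma 3 applies.

The three spaces in Lemma 3, with the idempotents, generate $\Lambda$. Hence there are $b_1,\dots,b_4\in G$ such that $\Lambda_{ij}$ has degree $b_i^{-1}b_j$. Multiply all degrees in $Te_j$ on the right by $b_j^{-1}$. Then $T$ is still a graded $C$-module, and $\Lambda$ is now concentrated in degree $1$.

With the resulting gradings, the homogeneous components of $T_i$ and $M_j$ are $\Lambda$-submodules. By indecomposability, $T_i$ lies in a single degree $\gamma_i$ and $M_j$ in a single degree $\delta_j$. In the original grading of $B$, therefore,
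$$\operatorname{Hom}(T_i,T_l)\text{ has degree }\gamma_l\gamma_i^{-1},\qquad \operatorname{Hom}(T_i,M_j)\text{ has degree }\delta_j\gamma_i^{-1}.$$
So every closed walk in the quiver of $B$ has degree $1$, and the covering is a disjoint union of copies of $B$ indexed by $G$. It is connected only if $G$ is trivial. ∎
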